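\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cYB}{\mathcal{YB}}
\newcommand{\YB}{\op{YB}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Cell}{\mathrm{C}}
\newcommand{\wt}{\widetilde}
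\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[Yang-Baxter algebras from a hyperplane]{Yang-Baxter algebras and
Grassmannians:\\ A proof by passing to a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov, Korff and Stroppel identified the Yang-Baxter algebras of two
five-vertex models with algebras of convolution operators on the equivariant
cohomology of Grassmannians. We give a short proof of their theorem. A
monodromy matrix is built by adding one tensor factor at a time, and we show
that the geometric operators obey the same recursion when one passes from a
hyperplane to the whole space. This comes down to computing the class of a
single divisor. The proof needs no localisation, no $R$-matrix or Weyl group
action, and no Pieri or Giambelli formula.
\end{abstract}
\maketitle
\tableofcontents

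\section*{Introduction}
An integrable lattice model is specified by a Lax matrix. Multiplying $N$
copies of it gives the monodromy matrix, whose entries $A,B,C,D$ generate the
Yang-Baxter algebra of the model \cite{FRT}. Algebras of this kind also act on
the cohomology of quiver varieties \cite{MO}, and two five-vertex models are
known to govern the Schubert calculus of Grassmannians \cite{GK}. For these two
models Gorbounov, Korff and Stroppel \cite{GKS} gave a geometric construction.
Their main theorem \cite[Theorems 4.5 and 4.8]{GKS} says that on
$\bigoplus_n H_T^*(\op{Gr}(n,N))$ the entries of the monodromy matrices are
composed of Chern polynomials of the tautological and quotient bundles and of
the two push-pull maps $b,c$ between neighbouring Grassmannians. Hence the
algebraic and the geometric Yang-Baxter algebras are isomorphic.

In this note we reprove both assertions, for both models
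(Theorem~\ref{main}). The point is that the recursion defining the monodromy
matrix is visible in the geometry. Fix a hyperplane $\wt E$ in $E=\mC^N$. The
pairs of subspaces $U\subset W$ with $\dim W/U=1$ and $U\subseteq\wt E$ form a
projective bundle, in which the condition $W\subseteq\wt E$ cuts out a divisor.
This divisor is the correspondence defining $b$ for $\wt E$, and its class
satisfies
\[
x+\fc_1(W/U)\;=\;(x+t_1)+[W\subseteq\wt E].
\]
The two summands on the right are the two Boltzmann weights with which a row of
the lattice can begin at an occupied site (Proposition~\ref{divisor}). By
induction the Chern polynomial of the tautological bundle is therefore the
operator $A$. The remaining entries factor through $A$, and the second model is
obtained from the first by dualising $E$.

The proof in \cite{GKS} is different. It constructs a symmetric group action
from the $R$-matrix, identifies Bethe vectors with torus fixed points, and
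compares $A,B,C$ with their geometric counterparts on extremal vectors. For $D$
it verifies quadratic relations by the Atiyah-Bott formula and applies a
uniqueness lemma. Gorbounov, Korff and Mihalcea \cite{GKM} extend the result to
quantum K-theory, again using the Weyl group action to reduce to the class of a
point. The closest recent work is that of Korff and Vasilev \cite{KV}. They
represent Schubert classes by factorial Schur functions, pass to an exterior
algebra by a Satake map (compare \cite{GS}), recognise $b$ and $c$ as Clifford
generators, and express the monodromy matrix through the Clifford algebra
\cite[Appendix C]{KV}. These papers use their machinery to prove much more than
Theorem~\ref{main}. For the theorem itself we only need the four general facts
listed in Section~\ref{basics}.

The ingredients of our argument are classical. Induction on the ambient space
is an old method in Schubert calculus, see e.g.\ \cite{La}. Our projective
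bundle is a single stage of the Kempf-Laksov resolution \cite{KL}, and reading
off a Chern class from a section vanishing on a boundary divisor follows
Demazure's treatment of the Chevalley formula \cite{De}. Lemma~\ref{pushpull}
is a standard push-pull formula for Schubert classes; versions of it are used
in \cite{GKM} and \cite{KV}. The line bundle $W/U$ appears, for another
purpose, in \cite[Section 7]{GKS}, and the duality between the two models is
taken from \cite{GK}. What we add is the observation that the divisor above
produces the Lax matrix, so that nothing else has to be computed.

\medskip
\noindent Conventions: Let $T$ be a complex torus and $\bP=H_T^*(\op{pt})$, with
complex coefficients. Let $E$ be a $T$-module with an ordered basis of weight
vectors $e_1,\ldots,e_N$, where $N\geq1$, and let $t_i=\fc_1(\mC e_i)\in\bP$ be
their equivariant Chern classes. The setting of \cite{GKS} is the diagonal
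torus of $\op{GL}_N(\mC)$ acting on $\mC^N$, with $\bP=\mC[t_1,\ldots,t_N]$. We
allow any $T$ and $E$ in order to apply our statements to submodules and duals.
All algebras are $\bP$-algebras, and operators are extended linearly in the
variable $x$. Numbers in references to \cite{GKS} are those of its arXiv
version of February 2018.

\section{Monodromy matrices and Yang-Baxter algebras}

\subsection{The two five-vertex models}
Let $V=\mC^2$ with basis $v_0,v_1$. The free $\bP$-module
$\mV_N=V^{\otimes N}\otimes\bP$ has the basis
$v_\la=v_{\la_1}\otimes\cdots\otimes v_{\la_N}$, indexed by the words
$\la\in\{0,1\}^N$. Put $\sigma^+=\sm{0&0\\1&0}$ and $\sigma^-=\sm{0&1\\0&0}$, so
that $\sigma^+v_0=v_1$ and $\sigma^-v_1=v_0$. We write $\sigma_i^\pm$ for
$\sigma^\pm$ acting on the $i$th tensor factor. The two {\it Lax matrices} are
\begin{equation}\label{Lax}
L(x,t)=\begin{pmatrix}\sm{1&0\\0&x+t}&\sigma^+\\[3pt]
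\sigma^-&\sm{0&0\\0&1}\end{pmatrix},\qquad
L'(x,t)=\begin{pmatrix}\sm{x-t&0\\0&1}&\sigma^+\\[3pt]
\sigma^-&\sm{1&0\\0&0}\end{pmatrix}.
\end{equation}
We denote the block in row $i$ and column $j$ by $L^{ij}$ respectively
$L'^{\,ij}$, where $i,j\in\{0,1\}$. The {\it monodromy matrix}
$M=L_{0N}(x,t_N)\cdots L_{01}(x,t_1)$ has by definition the blocks
\begin{equation}\label{mono}
M^{a_Na_0}=\sum_{a_1,\ldots,a_{N-1}\in\{0,1\}}
L^{a_1a_0}(x,t_1)\otimes L^{a_2a_1}(x,t_2)\otimes\cdots\otimes
L^{a_Na_{N-1}}(x,t_N).
\end{equation}
They are called $A=M^{00}$, $B=M^{01}$, $C=M^{10}$ and $D=M^{11}$. The same
formula with $L'$ defines $A',B',C',D'$. All eight are polynomials in $x$ with
coefficients in $\op{End}_\bP(\mV_N)$.

\begin{definition}
The {\it Yang-Baxter algebra} $\YB_N$ is the subalgebra of
$\op{End}_\bP(\mV_N)$ generated by the coefficients of $A,B,C,D$. Likewise
$\YB'_N$ is generated by the coefficients of $A',B',C',D'$.
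\end{definition}

These are the images in $\op{End}_\bP(\mV_N)$ of the algebras presented by
$\op{RTT}$-relations in \cite[Definition 2.2]{GKS}. We will not use those
relations.

\subsection{Factorisation, recursion and duality}
Write $\wt A,\wt B$ for the operators $A,B$ on $\mV_{N-1}$ with parameters
$t_2,\ldots,t_N$, and $A^\vee$ for the operator $A$ with parameters
$-t_N,\ldots,-t_1$. Let $\theta$ be the $\bP$-linear involution
$v_\la\mapsto v_{\la^\vee}$, where $\la^\vee=(1-\la_N,\ldots,1-\la_1)$.

\begin{lemma}\label{lattice}
The following identities hold, where $N\geq2$ and $v\in\mV_{N-1}$ in
\eqref{recursion}.
\begin{gather}
\begin{aligned}
B&=\sigma_1^+A,&C&=A\sigma_N^-,&D&=\sigma_1^+A\sigma_N^-,\\
B'&=A'\sigma_1^+,\quad&C'&=\sigma_N^-A',\quad&D'&=\sigma_N^-A'\sigma_1^+,
\end{aligned}\label{factor}\\
A(v_0\otimes v)=v_0\otimes\wt Av,\qquad
A(v_1\otimes v)=(x+t_1)\,v_1\otimes\wt Av+v_0\otimes\wt Bv,\label{recursion}\\
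\sigma_N^-=\theta\sigma_1^+\theta,\qquad A'=\theta A^\vee\theta.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
For $a\in\{0,1\}$ one reads off from \eqref{Lax} that
\[
L^{a1}=\sigma^+L^{a0},\quad L^{1a}=L^{0a}\sigma^-,\quad
L'^{\,a1}=L'^{\,a0}\sigma^+,\quad L'^{\,1a}=\sigma^-L'^{\,0a}.
\]
Inserting this into the first and the last factor of \eqref{mono} gives
\eqref{factor}. Splitting the sum \eqref{mono} according to $a_1$ gives
$A=L^{00}(x,t_1)\otimes\wt A+\sigma^-\otimes\wt B$, which is \eqref{recursion}.
Finally, conjugation by $\theta$ reverses the order of the tensor factors and
exchanges $v_0$ with $v_1$ in each. The exchange turns $\sigma^+$ into
$\sigma^-$ and $L^{ij}(x,-t)$ into $L'^{\,ji}(x,t)$. Renaming $a_i$ as $a_{N-i}$
in \eqref{mono} now gives \eqref{dual}.
\end{proof}

\section{The geometric Yang-Baxter algebras}

\subsection{Basics}\label{basics}
Let $X_n=\op{Gr}(n,E)$, with tautological bundle $\cT_n$ and quotient bundle
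$\cQ_n$, and put $H=\bigoplus_{n=0}^NH_T^*(X_n)$. The subspaces
$E_i=\langle e_i,\ldots,e_N\rangle$, with $E_{N+1}=0$, form the flag opposite to
the standard one. The {\it Schubert cell} of a word $\la$ with $n$ letters $1$
is
\[
\Cell_\la=\{W\in X_n\mid \dim(W\cap E_i)-\dim(W\cap E_{i+1})=\la_i
\text{ for all }i\}.
\]
We denote its closure by $\Omega_\la$.

We orient all varieties by the {\it conjugate} complex structure. Explicitly,
let $f:Y\to X$ be an equivariant morphism of smooth projective $T$-varieties and
let $\Omega$ be a $T$-stable irreducible closed subvariety of one of them. Then
$f_*$ denotes $(-1)^{\dim Y-\dim X}$ times the usual Gysin map, and $[\Omega]$
denotes $(-1)^{\op{codim}\Omega}$ times the usual equivariant class. Chern
classes are the usual ones. This convention removes all signs from what follows,
and it does not affect the algebras, see Remark~\ref{signs}.

We use the following standard facts, see \cite{AF} or, for their
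non-equivariant form, \cite[Appendix B]{Fu}.
\begin{enumerate}[(F1)]
\item Gysin maps are functorial and satisfy the projection formula
$f_*(f^*\alpha\cdot\beta)=\alpha\cdot f_*\beta$.
\item We have $f_*[\Omega]=[f(\Omega)]$ if $f$ maps $\Omega$ birationally onto
its image, and $f_*[\Omega]=0$ if $\dim f(\Omega)<\dim\Omega$. If $f$ is a
projective bundle, then $f^*[\Omega]=[f^{-1}(\Omega)]$.
\item Total Chern classes are multiplicative in short exact sequences. If an
invariant section of an equivariant line bundle vanishes transversally, then
the class of its zero locus is minus the first Chern class of the bundle.
\item The cells $\Cell_\la$ are affine spaces, and the {\it Schubert classes}
$S_\la=[\Omega_\la]$ form a $\bP$-basis of $H$.
\end{enumerate}
By (F4) there is an isomorphism of $\bP$-modules
\[
\Psi:\ \mV_N\longrightarrow H,\qquad v_\la\longmapsto S_\la.
\]
The $S_\la$ are the $\omega_0$-twisted Schubert classes of \cite{GKS},
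normalised as in Section 3.5 there, so $\Psi$ is the identification of
\cite[Corollary 3.16]{GKS} before localisation.

\subsection{Convolution operators}
Let $Y_n=\{(U,W)\in X_n\times X_{n+1}\mid U\subset W\}$, with projections
$\pi_1$ to $X_n$ and $\pi_2$ to $X_{n+1}$. Both are projective bundles. Put
$b_n=\pi_{2*}\pi_1^*$ and $c_n=\pi_{1*}\pi_2^*$. For $n=N$ the variety $Y_n$ is
empty and these maps are zero. We view the Chern polynomials
\[
\cA_n=\sum_{i=0}^n\fc_i(\cT_n)\,x^{n-i},\qquad
\cA'_n=\sum_{i=0}^{N-n}(-1)^i\fc_i(\cQ_n)\,x^{N-n-i}
\]
as multiplication operators on $H_T^*(X_n)[x]$. Every operator defined on one
summand of $H$ is extended by zero to the others.

\begin{definition}[{\cite[Definitions 4.3 and 4.4]{GKS}}]\label{geomdef}
The {\it geometric Yang-Baxter algebra} $\cYB_N$ is the subalgebra of
$\op{End}_\bP(H)$ generated by the coefficients, for all $n$, of
\[
\cA_n,\qquad\cB_n=b_n\cA_n,\qquad\cC_n=\cA_nc_n,\qquad\cD_{n+1}=b_n\cA_nc_n.
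\]
The algebra $\cYB'_N$ is generated in the same way by
\[
\cA'_n,\qquad\cB'_n=\cA'_{n+1}b_n,\qquad\cC'_n=c_n\cA'_{n+1},\qquad
\cD'_n=c_n\cA'_{n+1}b_n.
\]
\end{definition}

Omitting the index $n$ means summing over it. Thus
\begin{equation}\label{geomfactor}
\cB=b\cA,\quad\cC=\cA c,\quad\cD=b\cA c,\qquad
\cB'=\cA'b,\quad\cC'=c\cA',\quad\cD'=c\cA'b.
\end{equation}

\begin{theorem}[Gorbounov, Korff, Stroppel]\label{main}\leavevmode
\begin{enumerate}[1.)]
\item Conjugation by $\Psi$ takes the operators $A,B,C,D$ to $\cA,\cB,\cC,\cD$,
and the operators $A',B',C',D'$ to $\cA',\cB',\cC',\cD'$.
\item It restricts to isomorphisms of algebras $\YB_N\cong\cYB_N$ and
$\YB'_N\cong\cYB'_N$.
\end{enumerate}
\end{theorem}

In view of \eqref{factor} and \eqref{geomfactor}, the first part asks us to
match $b,c,\cA,\cA'$ with $\sigma_1^+,\sigma_N^-,A,A'$. In the next section we
do this for $b$ and $\cA$, and then dualise.

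\begin{remark}\label{signs}
With the complex orientation the maps $b_n$ and $c_n$ are multiplied by $(-1)^n$
and $(-1)^{N-n-1}$. Each generator in Definition~\ref{geomdef} then changes at
most by a sign, so the algebras $\cYB_N$ and $\cYB'_N$ stay the same. Our signs
are the ones in the explicit formulae of \cite[Proposition 4.6]{GKS}.
\end{remark}

\section{The Lax matrix from the geometry of a hyperplane}

Consider the hyperplane $\wt E=E_2$ with its basis $e_2,\ldots,e_N$. Objects
attached to it carry a tilde, and $\iota:\wt X_n\to X_n$ is the inclusion. For a
word $\mu$ of length $N-1$, the definition of the cells gives
\begin{equation}\label{cells}
\Cell_{0\mu}=\wt\Cell_\mu,\qquad
\Cell_{1\mu}=\{W\not\subseteq\wt E\mid W\cap\wt E\in\wt\Cell_\mu\}.
\end{equation}

\subsection{The operator $b$}

\begin{lemma}\label{pushpull}
We have $bS_{0\mu}=S_{1\mu}$ and $bS_{1\mu}=0$. In other words,
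$b\Psi=\Psi\sigma_1^+$.
\end{lemma}

\begin{proof}
For $\la=(1,\ldots,1)$ we have $bS_\la=0$ by definition. Otherwise, by (F2),
$\pi_1^*S_\la$ is the class of the irreducible variety $\pi_1^{-1}(\Omega_\la)$,
in which $\pi_1^{-1}(\Cell_\la)$ is open and dense.

Let $\la=0\mu$. The pairs $(U,W)\in\pi_1^{-1}(\Cell_\la)$ with
$W\not\subseteq\wt E$ form a non-empty open subset, on which $U=W\cap\wt E$. By
\eqref{cells}, $\pi_2$ maps this subset isomorphically onto $\Cell_{1\mu}$.
Hence $bS_\la=S_{1\mu}$ by (F2).

Let $\la=1\mu$ and $(U,W)\in\pi_1^{-1}(\Cell_\la)$. The hyperplanes of $W$
containing $U\cap\wt E$ form a projective line. Each of them, except
$W\cap\wt E$, meets $\wt E$ exactly in $U\cap\wt E$, and so lies in $\Cell_\la$
by \eqref{cells}. Thus every non-empty fibre of $\pi_2$ on
$\pi_1^{-1}(\Cell_\la)$ has positive dimension, and $bS_\la=0$ by (F2).
\end{proof}

Since $\iota_*\wt S_\mu=S_{0\mu}$, we obtain for $v\in\mV_{N-1}$
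\begin{equation}\label{split}
\Psi(v_0\otimes v)=\iota_*\wt\Psi v,\qquad
\Psi(v_1\otimes v)=b\,\iota_*\wt\Psi v.
\end{equation}

\subsection{The operator $\cA$}
The next statement is the geometric form of \eqref{recursion}.

\begin{proposition}\label{divisor}
For $N\geq2$ we have
\[
\cA\,\iota_*=\iota_*\wt\cA,\qquad
\cA\,b\,\iota_*=(x+t_1)\,b\,\iota_*\wt\cA+\iota_*\wt b\,\wt\cA.
\]
\end{proposition}

\begin{proof}
The first identity is the projection formula, because $\iota^*\cT_n=\wt\cT_n$.
For the second fix $0\leq n\leq N-1$ and consider
\[
Z=\{(U,W)\in Y_n\mid U\subseteq\wt E\},\qquad
\wt X_n\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }X_{n+1}.
\]
The map $p$ is a projective bundle with fibres $\mathbb P(E/U)$. We have
$q_*p^*=b\,\iota_*$, since by (F1) and (F2) both sides send $\wt S_\mu$ to
$\pi_{2*}[\pi_1^{-1}(\Omega_{0\mu})]$.

Let $\cL=q^*\cT_{n+1}/p^*\wt\cT_n$ be the line bundle on $Z$ with fibres $W/U$.
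As $U\subseteq\wt E$, the maps $W/U\to E/\wt E$ define an invariant section of
$\op{Hom}(\cL,E/\wt E)$, a line bundle with first Chern class $t_1-\fc_1(\cL)$.
On each fibre $\mathbb P(E/U)$ this section is a non-zero linear form, so it
vanishes transversally. Its zero locus is
$\{(U,W)\mid W\subseteq\wt E\}=\wt Y_n$, which is empty for $n=N-1$. By (F3) we
get $[\wt Y_n]=\fc_1(\cL)-t_1$, and then
\begin{equation}\label{key}
q^*\cA_{n+1}=(x+\fc_1(\cL))\cdot p^*\wt\cA_n
=\bigl(x+t_1+[\wt Y_n]\bigr)\cdot p^*\wt\cA_n.
\end{equation}
Multiply \eqref{key} by $p^*\alpha$, where $\alpha\in H_T^*(\wt X_n)$, and apply
$q_*$. By the projection formula,
\[
\cA\,b\,\iota_*\alpha=(x+t_1)\,b\,\iota_*\wt\cA\alpha
+q_*\bigl([\wt Y_n]\cdot p^*\wt\cA\alpha\bigr).
\]
On $\wt Y_n$ the maps $p$ and $q$ restrict to $\wt\pi_1$ and $\iota\wt\pi_2$.
Hence, by (F1), the last term equals
$\iota_*\wt\pi_{2*}\wt\pi_1^*\wt\cA\alpha=\iota_*\wt b\,\wt\cA\alpha$.
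\end{proof}

\subsection{Comparison of the two actions}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show $\cA\Psi=\Psi A$ by induction on $N$. For $N=1$ both $X_0$ and
$X_1$ are points, and $\cA=\sm{1&0\\0&x+t_1}=A$. Let $N\geq2$. By induction
$\wt\cA\wt\Psi=\wt\Psi\wt A$, and therefore
$\wt b\,\wt\cA\wt\Psi=\wt\Psi\wt B$ by Lemma~\ref{pushpull} and \eqref{factor}.
Now Proposition~\ref{divisor} and \eqref{split} give
\[
\cA\Psi(v_0\otimes v)=\Psi(v_0\otimes\wt Av),\qquad
\cA\Psi(v_1\otimes v)=\Psi\bigl((x+t_1)\,v_1\otimes\wt Av+v_0\otimes\wt Bv\bigr).
\]
By \eqref{recursion} this says $\cA\Psi=\Psi A$.

Next we apply this and Lemma~\ref{pushpull} to the dual module $E^\vee$, with
the basis dual to $e_N,\ldots,e_1$. Its weights are $-t_N,\ldots,-t_1$, and its
flag is $(E^\vee)_{N+2-i}=E_i^\perp$. We mark its objects by $\vee$ and identify
$X_n$ with $X^\vee_{N-n}$ via $W\mapsto W^\perp$. This reverses inclusions and
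takes the dual of $\cQ_n$ to the tautological bundle, so $b^\vee=c$ and
$\cA^\vee=\cA'$. For $W\in\Cell_\la$ we have
\[
\la_i=1\iff W+E_i=W+E_{i+1}\iff
W^\perp\cap E_i^\perp=W^\perp\cap E_{i+1}^\perp .
\]
Thus $W^\perp$ lies in the cell of $\la^\vee$, and so $\Psi=\Psi^\vee\theta$.
With \eqref{dual} we conclude
\[
c\Psi=\Psi^\vee\sigma_1^+\theta=\Psi\sigma_N^-,\qquad
\cA'\Psi=\Psi^\vee A^\vee\theta=\Psi A'.
\]
Comparing \eqref{factor} with \eqref{geomfactor} proves the first part.

By the first part, $\Psi\YB_N\Psi^{-1}$ is generated by the coefficients of
$\cA,\cB,\cC,\cD$, and so it is contained in $\cYB_N$. The generators of
$\cYB_N$ are these coefficients composed with the projections $1_n$ of $H$ onto
$H_T^*(X_n)$. It remains to see that $1_n\in\Psi\YB_N\Psi^{-1}$. Since $\cA_m$
is monic of degree $m$, the coefficient $\cA^{(n)}$ of $x^n$ in $\cA$ satisfies
\[
1_n=\cA^{(n)}-\sum_{m>n}\cA^{(n)}1_m ,
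\]
and the claim follows by descending induction on $n$. For the second algebra
$\cA'_m$ is monic of degree $N-m$, so
$1_n=\cA'^{(N-n)}-\sum_{m<n}\cA'^{(N-n)}1_m$, and we use ascending induction.
\end{proof}

\begin{example}
Let $N=2$ and $z=\fc_1(\cT_1)\in H_T^*(\mathbb P^1)$. For $n=0$ the divisor
$\wt Y_0$ is the point $\mC e_2$ of $Z=\mathbb P^1$. We have $S_{10}=1$ and
$S_{01}=z-t_1$, and \eqref{key} reads $\cA S_{10}=(x+t_1)S_{10}+S_{01}$. On the
lattice side $Av_{10}=(x+t_1)v_{10}+v_{01}$. Moreover
$\cD S_{11}=b(x+z)=S_{11}$, in agreement with $Dv_{11}=v_{11}$.
\end{example}

\begin{remark}
We never divided by anything, so the proof also works with integer coefficients
and for the trivial torus.
\end{remark}

\begin{remark}
In \cite{GKS} the algebras $\cYB_N$ and $\cYB'_N$ are introduced as subalgebras
of the {\it convolution algebra}, which is generated by the operators
$\pi_{2*}(\alpha\cdot)\pi_1^*$ and $\pi_{1*}(\alpha\cdot)\pi_2^*$ with
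$\alpha\in H_T^*(Y_n)$. The containment was not needed above, but it is easy to
confirm. By the projection formula, a convolution followed by multiplication
with a class is again a convolution. So it suffices to write the identity of
$H$ as a sum of products of convolutions. Define $g:\wt X_n\to Y_n$ by
$g(U)=(U,U\oplus\mC e_1)$, and let $d$ be the sum over $n$ of the convolutions
$\pi_{1*}(g_*1\cdot)\pi_2^*=\iota_*(\pi_2g)^*$. The image of $\pi_2g$ lies in
the complement of $\wt X_{n+1}$, over which $q$ is an isomorphism. Hence
$(\pi_2g)^*\iota_*=0$ and $(\pi_2g)^*q_*p^*=\op{id}$. By \eqref{split} this
means $d\Psi=\Psi\sigma_1^-$, and therefore $bd+db=\op{id}$.
\end{remark}

\end{document}
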